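\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\V}{W_0^{1,p}(\Om)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mn}[1]{\|#1\|_{\mathrm M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Natural growth and Sobolev multipliers on optimal domains]{Quasilinear equations with natural growth and Sobolev multipliers: measurable coefficients, optimal domains, and sharp constants}
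\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider equations modeled on $-\Delta_p u=|\nabla u|^p+\sigma$ in a bounded open set $\Om\subset\RR^n$, and look for solutions $u\in\V$ whose gradient is a multiplier from $W^{1,p}(\RR^n)$ to $L^p(\RR^n)$. Adimurthi and Phuc found such solutions for small data, assuming small BMO coefficients, a Reifenberg flat domain, and a sign condition on the lower order term. We prove their theorem for Leray--Lions operators with measurable coefficients, without the sign condition, and under a capacity density condition on $\RR^n\setminus\Om$ which we show to be necessary.

For the model equation we also address the gap between the necessary and the sufficient conditions on $\sigma$. For compactly supported data we close it completely, for every $p>1$ and every $\Om$. For data that reach the boundary the threshold is different: when $p=2$ and $\Om$ is of class $C^1$, the sharp form bound is $4(n-1)/n^2$.
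\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the solvability of the Dirichlet problem
\begin{equation}\label{gen}
\left\{\begin{array}{ll}
-\dv\cA(x,u,\nabla u)=\cB(x,u,\nabla u)+\sigma&\text{ in }\Om,\\
u=0&\text{ on }\partial\Om.
\end{array}\right.
\end{equation}
Here $\Om\subset\RR^n$, $n\ge2$, is a bounded open set, the principal part is a Leray--Lions operator on $\V$ with $1<p<\infty$, the term $\cB$ grows like $|\nabla u|^p$, and $\sigma$ is a distribution. Solutions are functions in $\V$ that satisfy the equation in $\mathcal D'(\Om)$. The model case is
\begin{equation}\label{model}
-\Delta_pu=|\nabla u|^p+\sigma\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om.
\end{equation}
If \eqref{model} has a solution, then the test function $|\varphi|^p$ and Young's inequality give the form bound
\begin{equation}\label{form}
\langle\sigma,|\varphi|^p\rangle\le\lambda\int_\Om|\nabla\varphi|^p\,dx\qquad\forall\varphi\in C_c^\infty(\Om)
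\end{equation}
with $\lambda=(p-1)^{p-1}$; see \cite{JMV}.

Functions on $\Om$ are always extended by zero. We write $p'=p/(p-1)$ and $\norm{\varphi}_{1,p}^p=\int_{\RR^n}(|\nabla\varphi|^p+|\varphi|^p)\,dx$. For $0\le f\in L^1(\RR^n)$, let $[f]\in[0,\infty]$ be the least constant such that
\begin{equation}\label{trace}
\int_{\RR^n}|\varphi|^pf\,dx\le[f]\,\norm{\varphi}_{1,p}^p\qquad\forall\varphi\in W^{1,p}(\RR^n).
\end{equation}
Thus $\mn{g}:=[|g|^p]^{1/p}$ is the norm of $g$ as a multiplier from $W^{1,p}(\RR^n)$ to $L^p(\RR^n)$. The class of solutions, and the size of a vector field $F$ on $\Om$, are defined by
$$\cC=\{u\in\V:\mn{\nabla u}<\infty\},\qquad N(F)=\big\||F|^{\frac1{p-1}}\big\|_{\mathrm M}.$$

Adimurthi and Phuc \cite[Theorems 1.1 and 3.1]{AP} proved that a solution in $\cC$ can exist only if $\sigma=\dv F$ with $N(F)<\infty$, and that one does exist if $N(F)$ is small. For the existence part they assumed that $\cA=\cA(x,\xi)$ is strongly monotone and differentiable in $\xi$ and has small BMO seminorm in $x$, that $\cB(x,s,\xi)\,{\rm sign}(s)\le b_2|\xi|^p$, and that $\Om$ is Reifenberg flat with a small constant. Two questions remain: which of these hypotheses are needed, and whether the gap between ``finite'' and ``small'' can be closed.

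The answer to the first question involves the capacity
$$\Cp(K)=\inf\{\norm{\varphi}_{1,p}^p:\varphi\in C_c^\infty(\RR^n),\ \varphi\ge1\text{ on }K\}$$
of compact sets $K$, extended to all sets in the usual way.

\begin{definition}\label{thickdef}
Let $\Gamma$ be the set of points $x$ such that $\Cp(\overline{B_r(x)}\setminus\Om)>0$ for all $r>0$. We say that $\Om$ has thick complement if there is $c_0>0$ such that
\begin{equation}\label{thick}
\Cp\big(\overline{B_r(x)}\setminus\Om\big)\ge c_0\Cp\big(\overline{B_r(x)}\big)\qquad\forall x\in\Gamma,\ 0<r\le1.
\end{equation}
\end{definition}

The set $\Gamma$ is closed, and it differs from $\RR^n\setminus\Om$ by a set of capacity zero. For $p<n$, \eqref{thick} is the usual uniform $p$-thickness of $\Gamma$. For $p=n$ it asks only for a logarithmic lower bound, and for $p>n$ it always holds. All Lipschitz domains and all Reifenberg flat domains satisfy it.

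\begin{theorem}\label{thmA}
For a bounded open set $\Om$ and $1<p<\infty$, the following are equivalent.

{\rm(i)} $\Om$ has thick complement.

{\rm(ii)} There is $\delta_0>0$ such that \eqref{model} has a solution in $\cC$ whenever $\sigma=\dv F$ with $N(F)\le\delta_0$.

{\rm(iii)} The solution $u\in\V$ of $-\Delta_pu=\dv F$ belongs to $\cC$ whenever $N(F)<\infty$.
\end{theorem}

The implication (i)$\Rightarrow$(ii) holds for the general problem \eqref{gen}. This is Theorem \ref{main} below. It gives all the conclusions of \cite[Theorem 3.1(ii)]{AP} \emph{with no regularity of $\cA$ in $x$, no sign condition on $\cB$, and no flatness of $\partial\Om$.}

To answer the second question we associate with $\sigma\in(\V)^*$ the number
$$\cE(\sigma)=\sup\Big\{\langle\sigma,\varphi^p-1\rangle-(p-1)^{p-1}\int_\Om|\nabla\varphi|^pdx:\ \varphi>0,\ \varphi-1\in C_c^\infty(\Om)\Big\}.$$

\begin{theorem}\label{thmB}
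Let $\Om$ be any bounded open set and let $1<p<\infty$.

{\rm(i)} For $\sigma\in(\V)^*$, problem \eqref{model} has a solution in $\V$ if and only if $\cE(\sigma)<\infty$. In that case $\cE(\sigma)$ is the minimum of $\int_\Om|\nabla u|^pdx$ over all solutions.

{\rm(ii)} For $\sigma$ with compact support in $\Om$, problem \eqref{model} has a solution in $\cC$ if and only if $\sigma=\dv F$ with $N(F)<\infty$, and $\cE(\sigma)<\infty$.

{\rm(iii)} If $\sigma=\dv F$ with $N(F)<\infty$ and \eqref{form} holds with some $\lambda<(p-1)^{p-1}$, then $\cE(\sigma)<\infty$.
\end{theorem}

One might expect part (ii) to hold for all data on a smooth domain. This is false, and for $p=2$ we can identify the correct threshold.

\begin{theorem}\label{thmC}
Let $p=2$ and let $\Om$ be a bounded $C^1$ domain. If $\sigma=\dv F$ with $N(F)<\infty$ and \eqref{form} holds with
$$\lambda<\frac{4(n-1)}{n^2},$$
then \eqref{model} has a solution in $\cC$. For every $\lambda>4(n-1)/n^2$ there is a nonnegative $\sigma=\dv F$ with $N(F)<\infty$ which satisfies \eqref{form} and for which \eqref{model} has no solution in $\cC$.
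\end{theorem}

\begin{remark}
In Theorems \ref{thmB} and \ref{thmC} the size of $N(F)$ plays no role. For $p>n$ we have $\cC=\V$, so Theorem \ref{thmB}(i) settles solvability in $\cC$ for all data. For $p\le n$, $p\neq2$, and data that reach the boundary, we do not determine the best form bound. Nor do we treat the borderline value of $\lambda$ in Theorem \ref{thmC}.
\end{remark}

Let us compare these results with earlier work. Existence for small data in Lebesgue, Lorentz and Morrey spaces was obtained in \cite{FM1,FM2,MP}. Jaye, Maz'ya and Verbitsky \cite{JMV} constructed local solutions, with no boundary condition, under two-sided form bounds. In \cite{AP2}, solutions in $\V$ were found on arbitrary bounded open sets for $\sigma=\dv F+f$, provided \eqref{form} holds with $\lambda<(p-1)^{p-1}$ after its left side is replaced by $p\int|F||\varphi|^{p-1}|\nabla\varphi|\,dx+\int|\varphi|^pd|f|$. Those solutions need not lie in $\cC$. De Coster and Fern\'andez \cite{DF} showed that for $\sigma\in L^q(\Om)$, $q>\max\{n/p,1\}$, on a Lipschitz domain, a bounded solution exists exactly when \eqref{form} holds with some $\lambda<(p-1)^{p-1}$. Theorem \ref{thmB}(i) covers all of $(\V)^*$, including the endpoint $\lambda=(p-1)^{p-1}$. Frazier and Verbitsky \cite{FV} found a different boundary obstruction, for very weak solutions with $p=2$ and $\sigma\ge0$. The role of capacity density conditions in global H\"older estimates is studied by Hara \cite{H1,H2}.

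Our main tool is the estimate $\mn{\nabla u}\le CN(F)$ for the equation $-\dv\cA=\dv F$. In \cite{AP} it comes from the weighted gradient bounds of \cite{AP1}, and this is where the BMO and flatness conditions enter. We derive it from H\"older continuity alone. In the interior, the decay of energy together with Wolff's inequality yields a testing condition for $|\nabla u|^p$. At the boundary, thickness keeps the averages of $u$ bounded, and a Whitney decomposition of the test function joins the two facts. This is done in Section \ref{sec-est}, and existence for \eqref{gen} follows in Section \ref{sec-gen}. The necessity of thickness is proved in Section \ref{sec-nec}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec-gap}.

Finally, the existence result \cite[Theorem 1.4]{AP} for the Schr\"odinger type equation $-\Delta_pv=\sigma v^{p-1}$, $v=1$ on $\partial\Om$, uses only the conclusions of \cite[Theorem 3.1(ii)]{AP}. By Theorem \ref{main} it therefore extends from $C^1$ domains to all $\Om$ with thick complement.

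\section{Assumptions on $\cA$, $\cB$, $\Om$, and auxiliary lemmas}

The following hypotheses will be used for problem \eqref{gen}.

\medskip
\noindent{\bf Assumption 1.} The map $\cA:\Om\times\RR\times\RR^n\to\RR^n$ is Carath\'eodory, and there are $\Lambda_0,\Lambda_1>0$ such that, for a.e.\ $x$, all $s$, and all $\xi\ne\eta$,
\begin{gather*}
\cA(x,s,\xi)\cdot\xi\ge\Lambda_0|\xi|^p,\qquad|\cA(x,s,\xi)|\le\Lambda_1|\xi|^{p-1},\\
(\cA(x,s,\xi)-\cA(x,s,\eta))\cdot(\xi-\eta)>0.
\end{gather*}

\noindent{\bf Assumption 2.} The map $\cB:\Om\times\RR\times\RR^n\to\RR$ is Carath\'eodory, and $|\cB(x,s,\xi)|\le b_0|\xi|^p+b_1|s|^m$ for some $b_0,b_1\ge0$ and $m>p-1$.

\medskip
\noindent{\bf Assumption 3.} The set $\Om$ has thick complement, with constant $c_0$.

\medskip
We write $f(E)=\int_Ef\,dx$ for $f\ge0$, $(\varphi)_B$ for the mean of $\varphi$ over $B$, $s_\pm=\max\{\pm s,0\}$, and $T_k(s)=\max\{-k,\min\{s,k\}\}$. Sobolev functions are taken quasicontinuous. An equation with right side in $L^1(\Om)+(\V)^*$ may be tested with any function in $\V\cap L^\infty(\Om)$.

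By Sobolev's inequality, $\norm{\varphi}_{L^{pq_0}}\le C\norm{\varphi}_{1,p}$ for some $q_0>1$. Hence
\begin{equation}\label{sob}
|K|\le C\Cp(K)^{q_0},\qquad[f]\le C\norm{f}_{L^{q_0'}}.
\end{equation}
For $p\le n$ and $0<r\le1$ we have $\Cp(\overline{B_r})\simeq\kappa(r)$, where
$$\kappa(r)=r^{n-p}\ \text{ if }p<n,\qquad\kappa(r)=(\log(e/r))^{1-n}\ \text{ if }p=n.$$
With $\gamma=n-p$ in the first case and $\gamma=n-1$ in the second,
\begin{equation}\label{kappa}
\frac{\kappa'(r)}{\kappa(r)}=\gamma\big(r^{1-n}\kappa(r)\big)^{\frac1{p-1}}.
\end{equation}
We shall use the inequalities
\begin{equation}\label{hardy}
\int_{B_1(0)}\Big(\frac{\kappa'(|x|)}{\kappa(|x|)}\Big)^p|\varphi|^pdx\le C\norm{\varphi}_{1,p}^p,\qquad
\fint_{B_r(0)}|\varphi|^pdx\le\frac{C}{\kappa(r)}\norm{\varphi}_{1,p}^p.
\end{equation}
The first is Hardy's inequality, in its logarithmic form if $p=n$. The second follows from the bound $|(\varphi)_{B_r}-(\varphi)_{B_1}|\le C\int_{B_1}|\nabla\varphi|\max\{|x|,r\}^{1-n}dx$ and the inequalities of H\"older and Poincar\'e. It shows that \eqref{thick} holds whenever $|B_r(x)\setminus\Om|\ge c|B_r(x)|$ for $x\notin\Om$ and $r\le1$. So Assumptions 1--3 are weaker than those of \cite{AP}.

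Let ${\bf G}_1$ be the Bessel potential of order one, and let ${\bf I}_1f(x)=\int|x-y|^{1-n}f(y)\,dy$. Their kernels are comparable on bounded sets. The next lemma is known; see \cite[Theorem 1.2]{MV} and \cite[Theorem 2.3 and Lemma 2.6]{AP}.

\begin{lemma}\label{known}
{\rm(i)} For $0\le f\in L^1(\RR^n)$, the number $[f]$ is comparable to $\sup_Kf(K)/\Cp(K)$, taken over compact sets, and to the best constant in $\int({\bf G}_1g)^pf\,dx\le C\int g^pdx$, $g\ge0$.

{\rm(ii)} If $f\in L^1(\Om)$ and $[|f|]<\infty$, then $f=\dv F$ in $\Om$ with $N(F)\le C[|f|]^{\frac1{p-1}}$, where $C=C(n,p,\diam\Om)$.
\end{lemma}

Functions in $\cC$ are exponentially integrable, as was observed in \cite{AP}.

\begin{lemma}\label{exp}
There is $c=c(n,p,\diam\Om)>0$ such that, if $u\in\cC$, $\mu\geq 0$ and $\mu\mn{\nabla u}\le c$, then $e^{\mu|u|}-1\in\V$ and $\norm{\nabla e^{\mu|u|}}_{L^p}\le2\mu\norm{\nabla u}_{L^p}$. Moreover, for every $t>0$,
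$$\norm{u}_{L^t}\le C_t\mn{\nabla u},\qquad[|u|^t]\le C_t\mn{\nabla u}^t.$$
\end{lemma}

\begin{proof}
For $w=e^{\mu T_k(|u|)}-1$ we have $|\nabla w|\le\mu(1+w)|\nabla u|$. By \eqref{trace} and Poincar\'e's inequality,
$$\norm{\nabla w}_{L^p}\le\mu\norm{\nabla u}_{L^p}+C\mu\mn{\nabla u}\norm{\nabla w}_{L^p}.$$
Absorb the last term and let $k\to\infty$. Since $\norm{\nabla u}_{L^p}\le C\mn{\nabla u}$, the choice $\mu=c/\mn{\nabla u}$ gives $\int_\Om e^{p\mu|u|}dx\le C$. This and \eqref{sob} imply the other two bounds.
\end{proof}

Next comes a form of the convergence results of \cite{BM,BMP}.

\begin{lemma}\label{conv}
Let $\cA$ satisfy Assumption 1. Suppose that $u_j\rightharpoonup u$ in $\V$, $v_j\to v$ in measure, and
$$-\dv\cA(x,v_j,\nabla u_j)=f_j+\dv F,$$
where $F\in L^{p'}$ and $\{f_j\}$ is bounded in $L^1(\Om)$. Then $\nabla u_j\to\nabla u$ in measure. If each $f_j$ lies in $L^\infty(\Om)$, then also
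$$\norm{\nabla(u_j-u)}_{L^p}^p\le C(p,\Lambda_0,\Lambda_1)\int_\Om f_j(u_j-u)\,dx+o(1).$$
\end{lemma}

\begin{proof}
Put $z_j=u_j-u$ and $D_j=(\cA(x,v_j,\nabla u_j)-\cA(x,v_j,\nabla u))\cdot\nabla z_j\ge0$. Young's inequality gives
\begin{equation}\label{Dj}
|\nabla z_j|^p\le C(D_j+|\nabla u|^p).
\end{equation}
The fields $\cA(x,v_j,\nabla u)$ converge in $L^{p'}$. So the test function $T_\ep(z_j)$ yields
$$\limsup_{j\to\infty}\int_{\{|z_j|<\ep\}}D_j\,dx\le\ep\sup_j\norm{f_j}_{L^1},$$
and hence $D_j\to0$ in measure. At a point where $D_j\to0$ and $v_j\to v$, the vectors $\nabla u_j$ are bounded by \eqref{Dj}, and they converge to $\nabla u$ by strict monotonicity. Applied along subsequences, this proves the first claim. By \eqref{Dj} and dominated convergence, $(|\nabla z_j|^p-CD_j)_+\to0$ in $L^1$. If $f_j\in L^\infty$, the test function $z_j$ gives $\int D_j\,dx=\int f_jz_j\,dx+o(1)$, and the second claim follows.
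\end{proof}

Every bounded open set $O$ has a \emph{Whitney cover}: a family of balls $B_i$ with centers $x_i\in O$ and radii $r_i=\dist(x_i,\RR^n\setminus O)/8$, such that the balls $\frac12B_i$ cover $O$ and the balls $4B_i$ have overlap at most $C(n)$. For $x\in\Om$ let $d(x)=\dist(x,\RR^n\setminus\Om)$ and $B^x=B_{d(x)/8}(x)$. The last lemma of this section carries interior trace inequalities up to the boundary.

\begin{lemma}\label{glue}
Let $0\le\nu\in L^1(\Om)$, $w\in L^p(\Om)$ and $L\ge1$. Suppose that

{\rm(a)} $\int|\psi|^p\nu\,dx\le L\int|\nabla\psi|^pdx$ for all $x\in\Om$ and $\psi\in W_0^{1,p}(B^x)$;

{\rm(b)} $\int\varphi^p\nu\,dx\le L\int|w|^p|\nabla\varphi|^pdx+L\norm{\varphi}_{1,p}^p$ for all Lipschitz $\varphi\ge0$ with compact support in $\RR^n$;

{\rm(c)} $\fint_{B^x}|w|^pdy\le L$ for all $x\in\Om$.

\noindent Then $[\nu]\le C(n,p)L^2$.
\end{lemma}

\begin{proof}
Take a Whitney cover of $\Om$ and a partition of unity $\zeta_i\in C_c^\infty(B_i)$ with $|\nabla\zeta_i|\le C/r_i$. For $\varphi$ as in (b), set $\tilde\varphi=\sum_i(\varphi)_{B_i}\zeta_i$ in $\Om$ and $\tilde\varphi=\varphi$ elsewhere. If $B_j$ meets $B_i$, then $r_j\simeq r_i$ and $B_j\subset4B_i$. Poincar\'e's inequality therefore gives
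$$|\nabla\tilde\varphi|\le C\fint_{4B_i}|\nabla\varphi|\,dy\quad\text{on }B_i.$$
Also $|\varphi-\tilde\varphi|\le C\norm{\nabla\varphi}_{L^\infty}d$ in $\Om$. Thus $\tilde\varphi$ is Lipschitz on $\RR^n$ and $\norm{\tilde\varphi}_{1,p}\le C\norm{\varphi}_{1,p}$. By (c),
$$\int|w|^p|\nabla\tilde\varphi|^pdx\le CL\sum_i\int_{4B_i}|\nabla\varphi|^pdx\le CL\norm{\varphi}_{1,p}^p,$$
so (b) gives $\int\tilde\varphi^p\nu\,dx\le CL^2\norm{\varphi}_{1,p}^p$. In $\Om$ we have $\varphi-\tilde\varphi=\sum_i\zeta_i(\varphi-(\varphi)_{B_i})$. By (a) and Poincar\'e's inequality, $\int|\varphi-\tilde\varphi|^p\nu\,dx\le CL\sum_i\int_{B_i}|\nabla\varphi|^pdx$. The two bounds prove the lemma.
\end{proof}

\section{The capacitary gradient estimate}\label{sec-est}

The following theorem replaces \cite[Corollary 1.8]{AP1}. It does not even require monotonicity.

\begin{theorem}\label{est}
Let $\Om$ satisfy Assumption 3. Let $u\in\V$, and let $a$ be a measurable vector field with $a\cdot\nabla u\ge\Lambda_0|\nabla u|^p$ and $|a|\le\Lambda_1|\nabla u|^{p-1}$ a.e. If $-\dv a=\dv F$ in $\Om$, then
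$$\mn{\nabla u}\le CN(F),\qquad C=C(n,p,\Lambda_0,\Lambda_1,c_0,\diam\Om).$$
\end{theorem}

We begin with a real variable lemma. For $0\le f\in L^1$ put $\Theta_f(x,r)=r^{p-n}f(B_r(x))$.

\begin{lemma}\label{real}
Let $1<p\le n$, $0<\theta<1$ and $L>0$. Let $\nu,\omega\ge0$ be integrable functions that vanish outside $B_4=B_4(0)$, with $\nu(B_4)\le1$ and $[\omega]\le1$. Suppose that
\begin{equation}\label{decay}
\Theta_\nu(x,\theta r)\le\tfrac12\Theta_\nu(x,r)+L\,\Theta_\omega(x,r)
\end{equation}
whenever $B_r(x)\subset B_4$. Then $[\nu\chi_{B_1}]\le C(n,p,\theta,L)$.
\end{lemma}

\begin{proof}
For $r\le1$ we have $\Theta_\omega(x,r)\le C$. Iterating \eqref{decay} from $r=1$ gives
\begin{equation}\label{morrey}
\Theta_\nu(x,r)\le C\qquad(x\in B_3,\ 0<r\le1).
\end{equation}

\noindent{\bf Step 1.} We show that every ball $B\subset B_3$ of radius $r\le1$ satisfies
\begin{equation}\label{testing}
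\int_{2B}\big({\bf I}_1(\nu\chi_B)\big)^{p'}dx\le C(\nu+\omega)(2B).
\end{equation}
Let $q=1/(p-1)$ and $E_t(f)=\int\Theta_f(x,t)^qf(x)\,dx$. Wolff's inequality (\cite{HW}, \cite[Theorem 4.5.2]{AH}) states, after rescaling, that
\begin{equation}\label{wolff}
\int_{2B'}({\bf I}_1f)^{p'}dx\simeq\sum_{k\ge0}E_{\theta^kr'}(f)
\end{equation}
if $f\ge0$ vanishes outside a ball $B'$ of radius $r'$. The constants depend on $n,p,\theta$. If $Q$ runs over a grid of cubes of diameter $t/2$, then $E_t(f)\simeq t^{(p-n)q}\sum_Qf(Q)^{p'}$. Since $qp=p'$, H\"older's inequality for sums gives
\begin{equation}\label{cross}
\int\Theta_f(x,t)^qg(x)\,dx\le CE_t(f)^{1/p}E_t(g)^{1/p'}.
\end{equation}

Put $t_k=\theta^kr$. By \eqref{wolff} and the dual form of the inequality in Lemma \ref{known}(i),
$$Y:=\sum_{k\ge0}E_{t_k}(\omega\chi_{2B})\le C\int\big({\bf G}_1(\omega\chi_{2B})\big)^{p'}dx\le C\omega(2B).$$
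Let $X_l=\sum_{k=0}^l\int_B\Theta_\nu(x,t_k)^q\nu\,dx$. This is finite, and it dominates $\sum_{k\le l}E_{t_k}(\nu\chi_B)$. For $x\in B$, \eqref{decay} implies
$$\Theta_\nu(x,t_{k+1})^q\le(3/4)^q\,\Theta_\nu(x,t_k)^q+C\,\Theta_{\omega\chi_{2B}}(x,t_k)^q.$$
We sum over $k$, integrate against $\nu\chi_B$, and use \eqref{morrey} and \eqref{cross}. The result is
$$X_l\le C\nu(B)+CY^{1/p}X_l^{1/p'}.$$
Hence $X_l\le C(\nu+\omega)(2B)$ for all $l$, and \eqref{wolff} gives \eqref{testing}.

\noindent{\bf Step 2.} We now adapt the weak type argument of Sawyer \cite{Sa}. Let $g\ge0$ be bounded, supported in $B_2$, and normalized by $\norm{g}_{L^p}=1$. The sets $O_t=\{{\bf I}_1g>t\}$ are open, and $S=\sup_{t>0}t^p\nu(O_t)$ is finite. Lemma \ref{known}(i) gives $t^p\omega(O_t)\le C$. There is $t_*=t_*(n,p)$ such that $O_t\subset B_3$ for $t>t_*$.

Fix $t>t_*$ and take a Whitney cover $\{B^i\}$ of $O_t$. Let $\bar x_i$ be a point outside $O_t$ nearest to the center of $B^i$. For $x\in B^i$ and $y\notin2B^i$ we have $|\bar x_i-y|\le10|x-y|$, and so ${\bf I}_1(g\chi_{\RR^n\setminus2B^i})\le10^{n-1}t$ on $B^i$. With $M=10^{n-1}+1$ it follows that ${\bf I}_1(g\chi_{2B^i})>t$ on $B^i\cap O_{Mt}$. By Fubini's theorem and \eqref{testing},
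$$t\,\nu(B^i\cap O_{Mt})\le\int_{2B^i}g\,{\bf I}_1(\nu\chi_{B^i})\,dx\le C\norm{g}_{L^p(2B^i)}\big((\nu+\omega)(2B^i)\big)^{1/p'}.$$
The balls $2B^i$ lie in $O_t$ and have bounded overlap. Summing over $i$, we find
$$t^p\nu(O_{Mt})\le C\big(t^p(\nu+\omega)(O_t)\big)^{1/p'}\le C(S+1)^{1/p'}.$$
For $t\le t_*$ the left side is at most $t_*^p$. Thus $S\le C+C(S+1)^{1/p'}$, and $S\le C$.

Finally, let $K\subset B_1$ be compact, and let $\varphi\in C_c^\infty(\RR^n)$ with $\varphi\ge1$ on $K$. If $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$, then ${\bf I}_1|\nabla(\zeta\varphi)|\ge c(n)$ on $K$. Hence $\nu(K)\le C\norm{\varphi}_{1,p}^p$, and Lemma \ref{known}(i) applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{est}.}
Put $\nu=|\nabla u|^p$ and $\omega=|F|^{p'}$. By homogeneity we may assume $[\omega]\le1$. The test functions $u$ and $u\varphi^p$ give
\begin{equation}\label{cacc}
\nu(\Om)\le C\omega(\Om)\le C,\qquad\int\varphi^p\nu\,dx\le C\int|u|^p|\nabla\varphi|^pdx+C\int\varphi^p\omega\,dx
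\end{equation}
for all Lipschitz $\varphi\ge0$ on $\RR^n$. If $p>n$, then $[\nu]\le C\nu(\Om)$ and we are done. So let $p\le n$. We may replace $\Om$ by $\RR^n\setminus\Gamma$, since a relatively closed set of capacity zero does not affect $W_0^{1,p}$ \cite[Theorem 2.43]{HKM}. Then \eqref{thick} holds at every point of $\partial\Om$.

\noindent{\bf Step 1.} We first write $a$ in terms of a homogeneous, strongly monotone operator. Let $\tilde a=a-\frac{\Lambda_0}2|\nabla u|^{p-2}\nabla u$, so that $\tilde a\cdot\nabla u\ge\frac{\Lambda_0}2|\nabla u|^p$. Put $b=(\tilde a\cdot\nabla u)^{-1/p'}\tilde a$ where $\nabla u\ne0$, and $b=0$ elsewhere. Then $|b|\le C$, and
$$A(x,\xi)=\tfrac{\Lambda_0}2|\xi|^{p-2}\xi+|b(x)\cdot\xi|^{p-2}(b(x)\cdot\xi)\,b(x)$$
satisfies $A(x,\nabla u)=a$. Moreover, $|A(x,\xi)|\le C|\xi|^{p-1}$ and
$$(A(x,\xi)-A(x,\eta))\cdot(\xi-\eta)\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.$$

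For a ball $B$, let $h\in u+W_0^{1,p}(B\cap\Om)$ solve $\dv A(x,\nabla h)=0$ in $B\cap\Om$. Testing both equations with $u-h$ and using Young's inequality, we get
\begin{equation}\label{comp}
\int_B|\nabla h|^pdx\le C\nu(B),\qquad\int_B|\nabla(u-h)|^pdx\le\ep\,\nu(B)+C_\ep\,\omega(B)
\end{equation}
for every $\ep>0$. If $p\ge2$, this holds with $\ep=0$ as well.

We need two classical facts about $h$. If $B\subset\Om$, then H\"older continuity \cite[Theorems 3.34 and 6.6]{HKM} and the inequalities of Caccioppoli and Poincar\'e give, for some $\alpha>0$,
\begin{equation}\label{holder}
\int_{\theta B}|\nabla h|^pdx\le C\theta^{n-p+\alpha}\int_B|\nabla h|^pdx\qquad(0<\theta<1).
\end{equation}
If $B=B_r(x_0)$ with $x_0\in\partial\Om$ and $r\le1$, then Maz'ya's boundary estimate (see \cite{GZ} and \cite[Theorem 4.22]{MZ}) and the local boundedness of the subsolutions $h_\pm$ give, for $\rho\le r/2$,
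\begin{equation}\label{wiener}
\sup_{B_\rho(x_0)}|h|\le C\Big(\fint_B|h|^pdx\Big)^{\frac1p}\exp\Big(-c\int_\rho^r\Big(\frac{\Cp(\overline{B_t(x_0)}\setminus\Om)}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}t\Big).
\end{equation}
The estimate is usually stated with the capacity relative to $B_{2t}(x_0)$, which dominates a multiple of $\Cp$ by Poincar\'e's inequality.

Choosing first $\theta$ and then $\ep$ small in \eqref{comp} and \eqref{holder}, we obtain \eqref{decay} for all balls $B_r(x)\subset\Om$.

\noindent{\bf Step 2.} Fix $x_0\in\partial\Om$ and let $y(r)=(\fint_{B_r(x_0)}|u|^pdx)^{1/p}$. We claim that $y(r)\le C$ for $0<r\le1$.

Let $R\le1$, and let $h$ correspond to $B=B_{R/2}(x_0)$. By \eqref{cacc},
$$\nu(B)\le CR^{n-p}y(R)^p+C\kappa(R).$$
Together with \eqref{comp} and Poincar\'e's inequality, this gives $\fint_B|h|^pdx\le C(y(R)+1)^p$. For small $\tau>0$ define $\rho$ by $\kappa(\rho)=\tau\kappa(R)$; then $\rho\le R/4$. By \eqref{thick} and \eqref{kappa}, the exponential in \eqref{wiener} is at most $C\tau^{\alpha'}$ for some $\alpha'>0$. We apply \eqref{wiener} to $h$, and the second inequality in \eqref{hardy} to $u-h$. This yields
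$$y(\rho)\le C\tau^{\alpha'}(y(R)+1)+C\Big(\frac{\ep R^{n-p}y(R)^p+C_\ep\kappa(R)}{\tau\kappa(R)}\Big)^{1/p}.$$
If $p=n$, then $p\ge2$ and we take $\ep=0$. If $p<n$, then $R^{n-p}=\kappa(R)$. In either case we can fix $\tau$, and then $\ep$, so that $y(\rho)\le\frac12y(R)+C$. By \eqref{cacc} and Poincar\'e's inequality, $y(R)\le C$ when $\tau<\kappa(R)\le1$. The claim follows by iteration.

\noindent{\bf Step 3.} We apply Lemma \ref{glue} with $w=u$. Condition (b) follows from \eqref{cacc}. Step 2 when $d(x)\le1/2$, and \eqref{cacc} otherwise, show that
$$\fint_{B_{d(x)}(x)}|u|^pdy\le C\qquad(x\in\Om).$$
This gives (c). To check (a), let $r=d(x)/8$, and put $\tilde\nu(z)=r^p\nu(x+rz)$ and $\tilde\omega(z)=r^p\omega(x+rz)$ for $z\in B_4(0)$. The last display and \eqref{cacc} give $\tilde\nu(B_4)\le C$. A change of variables in \eqref{trace} gives $[\tilde\omega]\le\max\{1,r^p\}\le C$. Condition \eqref{decay} is preserved by this scaling, and by dividing both functions by a constant. Lemma \ref{real} now yields $[\tilde\nu\chi_{B_1}]\le C$. By Poincar\'e's inequality in $B_1$, this is (a) after scaling back. Hence $[\nu]\le C$. \qed

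\section{Equations with general structures}\label{sec-gen}

We can now state the existence theorem for \eqref{gen}. Its hypothesis on $\sigma$ is necessary apart from the smallness, as in \cite{AP}: if $u\in\cC$ is a solution, then Lemmas \ref{known}(ii) and \ref{exp} give $\sigma=\dv F$ with $N(F)<\infty$.

\begin{theorem}\label{main}
Let $\cA$, $\cB$ and $\Om$ satisfy Assumptions 1, 2 and 3. There are $C_0,c_1>0$ depending only on $n,p,\Lambda_0,\Lambda_1,c_0,\diam\Om$, and $\delta_0>0$ depending also on $b_0,b_1,m$, with the following property. If $\sigma=\dv F$ with $N(F)\le\delta_0$, then \eqref{gen} has a solution $u\in\cC$ with
$$\mn{\nabla u}\le C_0N(F).$$
Moreover, if $\mu\ge0$ and $\mu N(F)\le c_1$, then $e^{\mu|u|}-1\in\V$ and
$$\norm{\nabla e^{\mu|u|}}_{L^p(\Om)}\le C(p,\Lambda_0)\,\mu\,\norm{F}_{L^{p'}(\Om)}^{\frac1{p-1}}.$$
\end{theorem}

\begin{proof}
As in \cite{AP}, we truncate $\cB$ and use Schauder's theorem. The passage to the limit is different, and needs no sign condition. Write $\delta=N(F)$, and let
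$$\mathbb E=\{v\in\V:\mn{\nabla v}\le C_0\delta\}.$$
This set is convex, closed and bounded in $\V$. For $k\ge1$ and $v\in\mathbb E$, the Browder--Minty theorem provides a unique $u=S_k(v)\in\V$ with
$$-\dv\cA(x,v,\nabla u)=T_k(\cB(x,v,\nabla v))+\dv F.$$

\noindent{\bf Step 1.} By Lemma \ref{exp}, $[|\cB(x,v,\nabla v)|]\le b_0(C_0\delta)^p+Cb_1(C_0\delta)^m$. So Lemma \ref{known}(ii) and Theorem \ref{est} give
$$\mn{\nabla S_k(v)}\le C_1\delta+C\big((C_0\delta)^{\frac p{p-1}}+(C_0\delta)^{\frac m{p-1}}\big),$$
with $C_1$ independent of $b_0,b_1,m$. Take $C_0=2C_1$. Both exponents exceed $1$, so $S_k(\mathbb E)\subset\mathbb E$ for all $k$ if $\delta_0$ is small.

\noindent{\bf Step 2.} Fix $k$, and let $v_j\in\mathbb E$. Along a subsequence, $v_j$ converges in $L^p$, and $S_k(v_j)$ converges weakly in $\V$ and strongly in $L^p$. The truncated terms are bounded by $k$, so Lemma \ref{conv} shows that $S_k(v_j)$ converges strongly in $\V$. If $v_j\to v$ in $\V$, the limit solves the equation that defines $S_k(v)$. Thus $S_k$ is compact and continuous, and it has a fixed point $u_k\in\mathbb E$.

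\noindent{\bf Step 3.} Along a subsequence, $u_k\rightharpoonup u\in\mathbb E$. Let $z_k=u_k-u$. By Lemma \ref{conv},
$$\norm{\nabla z_k}_{L^p}^p\le C\int_\Om\big(|\nabla z_k|^p+|\nabla u|^p+|u_k|^m\big)|z_k|\,dx+o(1).$$
The third term tends to $0$, because $z_k\to0$ in $L^p$ and $\{u_k\}$ is bounded in every $L^t$. The second tends to $0$, because $|z_k|\rightharpoonup0$ in $\V$ and $|\nabla u|^p\in(\V)^*$ by \eqref{trace}. For the first, note that every $z\in\cC$ satisfies
\begin{equation}\label{self}
\int_\Om|\nabla z|^p|z|\,dx\le\norm{\nabla z}_{L^p}^{p-1}\norm{z\nabla z}_{L^p}\le C\mn{\nabla z}\norm{\nabla z}_{L^p}^p.
\end{equation}
Since $\mn{\nabla z_k}\le2C_0\delta$, this term is absorbed if $\delta_0$ is small. Hence $u_k\to u$ in $\V$, and $u$ solves \eqref{gen} by Vitali's theorem.

Finally, test the equation for $u_k$ with $u_k$. By \eqref{self}, and by Lemma \ref{exp} with $t=m+1-p$,
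$$\Lambda_0\norm{\nabla u_k}_{L^p}^p\le\norm{F}_{L^{p'}}\norm{\nabla u_k}_{L^p}+C(\delta+\delta^{m+1-p})\norm{\nabla u_k}_{L^p}^p.$$
For small $\delta_0$ this gives $\norm{\nabla u}_{L^p}^{p-1}\le2\Lambda_0^{-1}\norm{F}_{L^{p'}}$. Lemma \ref{exp} then gives the exponential bound.
\end{proof}

\section{Necessity of the thickness condition}\label{sec-nec}

In this section $1<p\le n$. We first show that a supersolution in $\cC$ cannot be large on most of a ball centered on $\Gamma$, however small the complement of $\Om$ is in that ball.

\begin{lemma}\label{dg}
There are $C_*,\ep_*>0$, depending only on $n$ and $p$, with the following property. Let $0\le u\in\cC$ satisfy $-\Delta_pu\ge0$ in $\Om$. If $x_0\in\Gamma$, $0<\rho\le1$ and $M>C_*\mn{\nabla u}$, then
$$|\{u<M\}\cap B_\rho(x_0)|\ge\ep_*|B_\rho(x_0)|.$$
\end{lemma}

\begin{proof}
We may assume $M=1$. Let $\frac12\le k\le1$, $w=(k-u)_+$ and $0\le\zeta\in C_c^\infty(B_\rho(x_0))$. The function $\zeta^p\min\{u,w\}$ is nonnegative and lies in $\V$. Testing with it gives
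$$\int\zeta^p|\nabla w|^pdx\le2\int_{\{u<k/2\}}\zeta^p|\nabla u|^pdx+p\int w\,\zeta^{p-1}|\nabla w|^{p-1}|\nabla\zeta|\,dx.$$
On $\{u<k/2\}$ we have $w\ge1/4$. So by \eqref{trace} and Poincar\'e's inequality, the first term on the right is at most $CC_*^{-p}\int|\nabla(\zeta w)|^pdx$. For large $C_*$ we conclude that
$$\int\zeta^p|\nabla w|^pdx\le C\int w^p|\nabla\zeta|^pdx.$$
This Caccioppoli inequality holds across $\partial\Om$, so De Giorgi's iteration applies in the whole ball. Let $k_i=\frac12+2^{-i-1}$ and $Y_i=\rho^{-n}\int_{B_{k_i\rho}(x_0)}(k_i-u)_+^pdx$. The inequalities of Sobolev and Chebyshev give $Y_{i+1}\le C^{i+1}Y_i^{1+1/q_0'}$. If the conclusion fails, then $Y_0\le C\ep_*$, and for small $\ep_*$ we get $Y_i\to0$. Then $u\ge\frac12$ a.e., hence quasi-everywhere, in $B_{\rho/2}(x_0)$. But $u=0$ quasi-everywhere on $B_{\rho/2}(x_0)\setminus\Om$, and this set has positive capacity.
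\end{proof}

\begin{lemma}\label{bad}
If the complement of $\Om$ is not thick, then there is $0\le f\in L^1(\Om)$ with $[f]<\infty$ such that no $u\in\cC$ satisfies $-\Delta_pu\ge f$ in $\Om$.
\end{lemma}

\begin{proof}
There are $x_j\in\Gamma$ and $r_j\in(0,1]$ such that
$$0<\ep_j:=\Cp\big(\overline{B_{r_j}(x_j)}\setminus\Om\big)/\kappa(r_j)\to0.$$
The points $x_j$ are bounded. Also $r_j\to0$, since otherwise a limit point of $\{x_j\}$ would fail to lie in the closed set $\Gamma$.

\noindent{\bf Step 1.} We select a subsequence inductively, and index it again by $j$. Once $(x_j,r_j)$ is chosen, define $\rho_j$ by $\kappa(\rho_j)=e^{-j}\kappa(r_j)$, and let
$$f_j(x)=\Big(\frac{\kappa'(|x-x_j|)}{\kappa(|x-x_j|)}\Big)^p\chi_{\{\rho_j<|x-x_j|<r_j\}}.$$
By \eqref{kappa} we have $(\kappa'/\kappa)^pr^{n-1}=\gamma^{p-1}\kappa'$, and so $\int f_j\,dx\le C\kappa(r_j)$. With \eqref{hardy} and \eqref{sob}, this shows that a compact set $K$ of capacity $t$ satisfies
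$$f_j(K)\le C\min\{t,\ \kappa(r_j),\ \norm{f_j}_{L^\infty}t^{q_0}\}.$$
Hence there is $t_j\in(0,2^j\kappa(r_j))$ such that $f_j(K)\le C2^{-j}t$ unless $t\in[t_j,2^j\kappa(r_j)]$. We choose the subsequence so that $\ep_j\le e^{-j^2}$ and $2^{j+1}\kappa(r_{j+1})<t_j$. The exceptional intervals are then disjoint, and $\sum_jf_j(K)\le C\Cp(K)$. By Lemma \ref{known}(i), $f=\chi_\Om\sum_jf_j$ satisfies $[f]<\infty$.

\noindent{\bf Step 2.} Write $B_j=B_{r_j}(x_j)$ and $B_j'=B_{\rho_j}(x_j)$. Let $z_j\in W_0^{1,p}(B_j)$ be the radial solution of $-\Delta_pz_j=f_j$. By \eqref{kappa}, at distance $r\in(\rho_j,r_j)$ from $x_j$ we have
$$|\nabla z_j|=\frac{\kappa'(r)}{\kappa(r)}\Big(1-\frac{\kappa(\rho_j)}{\kappa(r)}\Big)^{\frac1{p-1}}.$$
Thus $\int|\nabla z_j|^pdx\le C\kappa(r_j)$. On $B_j'$ the function $z_j$ equals its maximum
$$M_j=\int_0^j(1-e^{-t})^{\frac1{p-1}}dt.$$
Note that $M_j\le j$ and $M_j\to\infty$.

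Suppose that $u\in\cC$ and $-\Delta_pu\ge f$. Then $u\ge0$ and $\int_{B_j}|\nabla u|^pdx\le C\kappa(r_j)$, where constants may now depend on $u$. Choose $0\le\varphi_j\in C_c^\infty(\RR^n)$ with $\varphi_j\ge1$ near $\overline{B_j}\setminus\Om$ and $\norm{\varphi_j}_{1,p}^p\le2\ep_j\kappa(r_j)$. The function $\psi_j=(z_j-u-j\varphi_j)_+$ lies in both $W_0^{1,p}(B_j)$ and $\V$. We use it as a test function for $z_j$ and for $u$. With $P_j=\{\psi_j>0\}$ we get
\begin{align*}
\int_{P_j}\big(|\nabla z_j|^{p-2}\nabla z_j-|\nabla u|^{p-2}\nabla u\big)\cdot\nabla(z_j-u)\,dx
&\le j\int_{B_j}\big(|\nabla z_j|^{p-1}+|\nabla u|^{p-1}\big)|\nabla\varphi_j|\,dx\\
&\le Cj\ep_j^{1/p}\kappa(r_j).
\end{align*}
Let $\eta_j=(j\ep_j^{1/p})^{\min\{1,p/2\}}$. By strong monotonicity, and H\"older's inequality if $p<2$, it follows that $\int_{P_j}|\nabla(z_j-u)|^pdx\le C\eta_j\kappa(r_j)$. Hence $\norm{\psi_j+j\varphi_j}_{1,p}^p\le C\eta_j\kappa(r_j)$ for large $j$. On $B_j'$ we have $(M_j-u)_+\le\psi_j+j\varphi_j$. So by \eqref{hardy},
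$$\fint_{B_j'}(M_j-u)_+^pdx\le Ce^j\eta_j\to0.$$
For large $j$ this contradicts Lemma \ref{dg} with $M=M_j-1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmA}.}
Theorems \ref{main} and \ref{est} show that (i) implies (ii) and (iii). If (i) fails, then $p\le n$; let $f$ be as in Lemma \ref{bad}. By Lemma \ref{known}(ii), $f=\dv F$ with $N(F)<\infty$, so (iii) fails. If $u\in\cC$ solved \eqref{model} with $\sigma=\dv(tF)$ for some $t>0$, then $t^{-1/(p-1)}u$ would contradict Lemma \ref{bad}. So (ii) fails as well. \qed

\section{The model equation with large data}\label{sec-gap}

Throughout this section $\sigma=\dv F$ with $F\in L^{p'}(\Om,\RR^n)$. For $\psi\in\V\cap L^\infty(\Om)$ let
$$J(\psi)=\langle\sigma,e^{p'\psi}-1\rangle-\frac1{p-1}\int_\Om e^{p'\psi}|\nabla\psi|^pdx.$$
The substitution $\varphi=e^{\psi/(p-1)}$ and a uniformly bounded approximation of $\psi$ show that $\cE(\sigma)=\sup J$. Put
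$$D(\xi,\eta)=\frac{|\xi|^p}{p-1}+|\eta|^p-p'|\eta|^{p-2}\eta\cdot\xi.$$
Then $D(\eta,\eta)=0$. By Young's inequality, $D\ge0$ and $|\eta|^p\le2D(\xi,\eta)+C|\xi|^p$.

Suppose that $u\in\V$ solves $-\Delta_pu=f+\sigma$ with $f\in L^1(\Om)$. The test function $e^{p'\psi}-1$ gives
\begin{equation}\label{picone}
J(\psi)+\int_\Om e^{p'\psi}D(\nabla\psi,\nabla u)\,dx=\int_\Om f\,dx+\int_\Om e^{p'\psi}(|\nabla u|^p-f)\,dx,
\end{equation}
which is an integrated form of Picone's identity \cite{AlH}. If $N(F)<\infty$, then the test function $|\psi|^p$, Young's inequality and \eqref{trace} also give
\begin{equation}\label{interior}
\int_\Om|\psi|^pf\,dx\le\frac12\int_\Om|\psi|^p|\nabla u|^pdx+C\int_\Om|\nabla\psi|^pdx,
\end{equation}
with $C$ independent of $u$ and $f$.

\medskip
\noindent{\bf Proof of Theorem \ref{thmB}(i).}
If $u$ solves \eqref{model}, then \eqref{picone} gives $\cE(\sigma)\le\int_\Om|\nabla u|^pdx$. Conversely, assume that $\cE=\cE(\sigma)<\infty$.

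\noindent{\bf Step 1.} Choose $g_k\in C_c^\infty(\RR)$ with $0\le g_k\le1$ and $g_k=1$ on $[-k,k]$. Define
$$G_k(s)=\int_0^sg_k\,dt,\qquad\Phi_k(s)=\int_0^se^{G_k/(p-1)}dt,\qquad P_k(s)=\int_0^se^{G_k\circ\Phi_k^{-1}}dt.$$
The map $\Phi_k$ is smooth and bi-Lipschitz, and $P_k'$, $P_k''$ are bounded. So the functional $\frac1p\int|\nabla w|^pdx-\langle\sigma,P_k(w)\rangle$ is coercive and weakly lower semicontinuous on $\V$. A minimizer $w_k$ satisfies
\begin{equation}\label{wk}
\int_\Om|\nabla w_k|^{p-2}\nabla w_k\cdot\nabla\phi\,dx=\langle\sigma,P_k'(w_k)\phi\rangle\qquad\forall\phi\in\V\cap L^\infty(\Om).
\end{equation}
Let $u_k=\Phi_k^{-1}(w_k)$. Taking $\phi=e^{-G_k(u_k)}\psi$, we find that
$$-\Delta_pu_k=f_k+\sigma,\qquad f_k=g_k(u_k)|\nabla u_k|^p.$$

\noindent{\bf Step 2.} Let $j$ be so large that $g_k$ is supported in $(-j,j)$. Then \eqref{picone} with $\psi=T_j(u_k)$ reads
\begin{equation}\label{Juk}
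\int_\Om f_k\,dx+\int_{\{|u_k|<j\}}e^{p'u_k}(|\nabla u_k|^p-f_k)\,dx=J(T_j(u_k))\le\cE.
\end{equation}
Letting $j\to\infty$, we obtain
$$\int_{\{u_k>0\}}|\nabla u_k|^pdx\le\cE,\qquad\int_{\{u_k>k\}}(|\nabla u_k|^p-f_k)\,dx\le e^{-p'k}\cE.$$
Since $f_k\ge0$, the test functions $T_j((u_k+l)_-)$ with $l\ge0$ give
$$\int_{\{u_k<-l\}}|\nabla u_k|^pdx\le\int_{\{u_k<-l\}}|F|^{p'}dx.$$
The case $l=0$ shows that $\{u_k\}$ is bounded in $\V$, and hence that $|\{u_k<-k\}|\to0$. The case $l=k$ then shows that
\begin{equation}\label{err}
|\nabla u_k|^p-f_k\to0\quad\text{in }L^1(\Om).
\end{equation}
Along a subsequence, $u_k\to u$ weakly in $\V$ and a.e. By Lemma \ref{conv}, $\nabla u_k\to\nabla u$ in measure.

\noindent{\bf Step 3.} For fixed $\psi$, \eqref{picone} and \eqref{err} give
$$J(\psi)+\int_\Om e^{p'\psi}D(\nabla\psi,\nabla u_k)\,dx=\int_\Om f_k\,dx+o(1).$$
As $\int f_k\,dx\le\cE=\sup J$, it follows that $\int f_k\,dx\to\cE$ and
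\begin{equation}\label{defect}
\lim_{k\to\infty}\int_\Om e^{p'\psi}D(\nabla\psi,\nabla u_k)\,dx=\cE-J(\psi).
\end{equation}
Let $L\ge1$. By \eqref{Juk} we can choose $\psi=T_j(u_l)$ with $\cE-J(\psi)\le e^{-p'L}/L$. Note that $\norm{\nabla\psi}_{L^p}\le C$, with $C$ independent of $L$. Testing the equation for $u_k$ with $T_L(\psi_-)/L$ gives $\int_{\{\psi\le-L\}}f_k\,dx\le C/L$. We use this and \eqref{err} on $\{\psi\le-L\}$, and \eqref{defect} on $\{\psi>-L\}$. The outcome is
$$\limsup_{k\to\infty}\int_\Om\big(|\nabla u_k|^p-C|\nabla\psi|^p\big)_+dx\le\frac CL.$$
Since $L$ is arbitrary, $\{|\nabla u_k|^p\}$ is uniformly integrable. Hence $u_k\to u$ in $\V$, the function $u$ solves \eqref{model}, and $\int_\Om|\nabla u|^pdx=\cE$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmB}(ii).}
Necessity follows from Lemma \ref{known}(ii) and part (i). For sufficiency let $K={\rm supp}\,\sigma$, and let $u$ be the solution just constructed. We first show that $u$ is bounded above away from $K$.

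Apply \eqref{interior} to $u_k$ and $\psi=e^{\beta T_j((u_k)_+)}-1$, where $0<\beta\le1/(p-1)$. By \eqref{Juk} we have $\int\psi^p(|\nabla u_k|^p-f_k)\,dx\le\cE$. Therefore
$$\int_\Om\psi^p|\nabla u_k|^pdx\le2\cE+C\norm{\nabla\psi}_{L^p}^p.$$
Since $|\nabla\psi|\le\beta(1+\psi)|\nabla u_k|$, this gives $\norm{\nabla\psi}_{L^p}^p\le C\beta^p(1+\norm{\nabla\psi}_{L^p}^p)$. So for a small $\beta$ the integrals $\int_\Om e^{p\beta u_k}dx$ are bounded. For $s\ge0$ we have $s\le\Phi_k(s)\le(p-1)e^{s/(p-1)}$. Thus $(u_k)_+\le(w_k)_+$, and $\{(w_k)_+\}$ is bounded in $L^t$ for some $t>0$. By \eqref{wk}, $w_k$ is $p$-harmonic in $\Om\setminus K$, and so $(w_k)_+$ is a subsolution in $\RR^n\setminus K$. The local supremum estimate for subsolutions holds with any exponent $t>0$ \cite[Chapter 3]{HKM}. Hence $u$ is bounded above outside each neighborhood of $K$.

Fix $\zeta\in C_c^\infty(\Om)$ with $\zeta=1$ near $K$, and let $\varphi\in C_c^\infty(\RR^n)$. By \eqref{interior}, $\int|\zeta\varphi|^p|\nabla u|^pdx\le C\norm{\varphi}_{1,p}^p$. Let $\phi=|(1-\zeta)\varphi|$. The function $(e^u-1)\phi^p$ lies in $\V\cap L^\infty(\Om)$ and vanishes near $K$. Testing \eqref{model} with it gives
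$$\int_\Om\phi^p|\nabla u|^pdx=-p\int_\Om(e^u-1)\phi^{p-1}|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,dx.$$
Since $|e^u-1|\le C$ where $\zeta\ne1$, we get $\int\phi^p|\nabla u|^pdx\le C\norm{\varphi}_{1,p}^p$. Thus $u\in\cC$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmB}(iii).}
We have $J(\psi)=J(\psi_+)+J(-\psi_-)$, and Young's inequality gives $J(-\psi_-)\le\int|F|^{p'}dx$. Let $w=e^{\psi_+/(p-1)}-1$. For every $\ep>0$,
$$\langle\sigma,(1+w)^p-1-w^p\rangle\le\int_\Om|F|(\ep w^{p-1}+C_\ep)|\nabla w|\,dx\le C\ep\norm{\nabla w}_{L^p}^p+C_\ep\norm{\nabla w}_{L^p}.$$
By density, \eqref{form} applies to $w$. Since $\lambda<(p-1)^{p-1}$, a small $\ep$ gives
\begin{equation}\label{coercive}
J(\psi)\le C-c\,\big\|\nabla e^{\psi_+/(p-1)}\big\|_{L^p}^p
\end{equation}
with $c>0$. In particular $\cE(\sigma)<\infty$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmC}.}
We use Hardy's inequality with a boundary singularity; see, e.g., \cite{GR}. The first Dirichlet eigenvalue of a hemisphere is $n-1$. Let $\ep>0$. As $\Om$ is $C^1$, there is $R_\ep\in(0,1)$ such that, for each $x_0\in\partial\Om$, the set $\Om$ lies, within $B_{R_\ep}(x_0)$, between two circular cones with vertex $x_0$ whose spherical caps have first eigenvalues within $\ep$ of $n-1$. Since $(n-2)^2/4+n-1=n^2/4$, polar coordinates give
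\begin{equation}\label{bh}
\Big(\frac{n^2}4-\ep\Big)\int\frac{\psi^2}{|x-x_0|^2}\,dx\le\int|\nabla\psi|^2dx\qquad\forall\psi\in W_0^{1,2}(\Om\cap B_{R_\ep}(x_0)).
\end{equation}
Below we translate $x_0$ to the origin. The constants do not depend on $x_0$.

\noindent{\bf Step 1.} Let $\lambda<4(n-1)/n^2$. Then $\lambda<1$, so $\cE(\sigma)<\infty$. Let $u$ be the solution constructed in the proof of Theorem \ref{thmB}(i). By \eqref{Juk} we have $J(T_j(u_k))\ge0$. Hence \eqref{coercive} shows, in the limit, that $w=e^u-1\in W_0^{1,2}(\Om)$. Test \eqref{model} with $e^{T_j(u)}\phi$, where $\phi\in C_c^\infty(\Om)$, and let $j\to\infty$. This gives
$$\int_\Om\nabla w\cdot\nabla\phi\,dx=-\int_\Om F\cdot\nabla\big((1+w)\phi\big)\,dx.$$
Because $N(F)<\infty$, this identity and \eqref{form} extend to test functions in $W_0^{1,2}(\Om)$. Take $\phi=w\varphi^2$ with $\varphi\ge0$ Lipschitz on $\RR^n$. We have $\nabla w\cdot\nabla\phi=|\nabla(w\varphi)|^2-w^2|\nabla\varphi|^2$ and $(1+w)\phi=(w\varphi)^2+w\varphi^2$. So \eqref{form} and Young's inequality yield
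\begin{equation}\label{agmon}
(1-\lambda-\ep)\int|\nabla(w\varphi)|^2dx\le(1+\ep)\int w^2|\nabla\varphi|^2dx+C_\ep\int|F|^2\varphi^2dx.
\end{equation}

\noindent{\bf Step 2.} We insert a power weight in \eqref{agmon}, in the manner of Agmon \cite{Ag}. The hypothesis on $\lambda$ says exactly that $(1-\lambda)n^2/4>(n-2)^2/4$. So there are $\beta>(n-2)/2$ and a small $\ep>0$ with
$$(1-\lambda-\ep)(n^2/4-\ep)>(1+\ep)\beta^2.$$
Let $\rho<R_\ep/2$ and $\varphi=\zeta\max\{|x|,\rho\}^{-\beta}$, where $\zeta\in C_c^\infty(B_{R_\ep})$ is a cutoff equal to $1$ on $B_{R_\ep/2}$. Then $|\nabla\varphi|^2\le\beta^2|x|^{-2}\varphi^2+C$. Since $\int_{B_t}|F|^2dx\le Ct^{n-2}$, a dyadic decomposition gives $\int|F|^2\varphi^2dx\le C\rho^{n-2-2\beta}$. By \eqref{bh} and \eqref{agmon},
$$\rho^{-2-2\beta}\int_{B_\rho}w^2dx\le\int\frac{w^2\varphi^2}{|x|^2}\,dx\le C\rho^{n-2-2\beta}.$$
So the means of $w^2$ over balls centered on $\partial\Om$ are bounded.

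We now apply Lemma \ref{glue} to $\nu=|\nabla u|^2$. We have just verified (c), and (a) follows from \eqref{interior}. On $\{u\ge0\}$ we have $|\nabla u|\le|\nabla w|$, so this part of (b) follows from \eqref{agmon}. For the rest, test \eqref{model} with $(e^{-u_-}-1)\varphi^2$. This gives
$$\int|\nabla u_-|^2\varphi^2dx\le\int\big(2\varphi|\nabla u_-||\nabla\varphi|+|F|\varphi^2|\nabla u_-|+2|F|\varphi|\nabla\varphi|\big)\,dx,$$
and so the left side is at most $C\norm{\varphi}_{1,2}^2$. Hence $u\in\cC$.

\noindent{\bf Step 3.} Now let $\lambda>4(n-1)/n^2$. If $n=2$, then $\lambda>1$, and we let $\sigma$ be $\lambda$ times the first Dirichlet eigenvalue of $\Om$. Then \eqref{form} fails with constant $1$, so there is no solution at all.

Let $n\ge3$ and $0\in\partial\Om$. Choose $\ep$ and $b$ with $n-1+\ep<b<\lambda(n^2/4-\ep)$, and put
$$\sigma=b|x|^{-2}\chi_{B_R\cap\Om},\qquad0<R<R_\ep.$$
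By \eqref{hardy} and Lemma \ref{known}(ii), $\sigma=\dv F$ with $N(F)<\infty$. Let $\zeta$ equal $1$ on $B_R$ and $0$ outside $B_{R_\ep}$, with $|\nabla\zeta|\le(|x|\log(R_\ep/R))^{-1}$. For $\varphi\in C_c^\infty(\Om)$, apply \eqref{bh} to $\zeta\varphi$ and then the classical Hardy inequality to $\varphi$:
$$\int\sigma\varphi^2dx\le\frac b{n^2/4-\ep}\Big(1+\frac2{(n-2)\log(R_\ep/R)}\Big)^2\int|\nabla\varphi|^2dx.$$
So \eqref{form} holds if $R$ is small.

Suppose that $u\in\cC$ solves \eqref{model}. Let $\Sigma$ be the cap of the inner cone, $\mu_1\le n-1+\ep$ its first eigenvalue, and $\phi$ the corresponding eigenfunction, extended by zero and normalized by $\int_\Sigma\phi^2=1$. In polar coordinates $(r,\vartheta)$ put
$$U(r)=\int_\Sigma u(r\vartheta)\phi(\vartheta)^2d\vartheta,\qquad h(r)=\big(\max\{r,\rho\}^{2-n}-R^{2-n}\big)_+,\qquad 0<\rho<R.$$
We test \eqref{model} with $h(r)\phi(\vartheta)^2\in W_0^{1,2}(\Om)\cap L^\infty(\Om)$, and use the inequality $2\phi\nabla_\vartheta\phi\cdot\nabla_\vartheta u-\phi^2|\nabla_\vartheta u|^2\le|\nabla_\vartheta\phi|^2$. This yields
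$$(n-2)\big(U(\rho)-U(R)\big)\ge(b-\mu_1)\int_0^Rh(r)r^{n-3}dr=(b-\mu_1)\log\frac R\rho.$$
Hence $\fint_{B_\rho}|u|\,dx\to\infty$ as $\rho\to0$. On the other hand, $u$ vanishes on a fixed portion of $B_\rho$, and $\int_{B_\rho}|\nabla u|^2dx\le C\rho^{n-2}$ because $u\in\cC$. By Poincar\'e's inequality these means are bounded, which is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{AP1} K. Adimurthi and N. C. Phuc, \emph{An end-point global gradient weighted estimate for quasilinear equations in non-smooth domains}, Manuscripta Math. 150 (2016), 111--135.

\bibitem{AP} K. Adimurthi and N. C. Phuc, \emph{Quasilinear equations with natural growth in the gradients in spaces of Sobolev multipliers}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1804.09611.

\bibitem{AP2} K. Adimurthi and N. C. Phuc, \emph{Nonlinear equations with gradient natural growth and distributional data, with applications to a Schr\"odinger type equation}, J. London Math. Soc. 98 (2018); arXiv:1804.09612.

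\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{AlH} W. Allegretto and Y. X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.

\bibitem{BM} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{BMP} L. Boccardo, F. Murat and J.-P. Puel, \emph{Existence of bounded solutions for nonlinear elliptic unilateral problems}, Ann. Mat. Pura Appl. 152 (1988), 183--196.

\bibitem{DF} C. De Coster and A. J. Fern\'andez, \emph{Existence and multiplicity for elliptic $p$-Laplacian problems with critical growth in the gradient}, arXiv:1801.04155.

\bibitem{FM1} V. Ferone and F. Murat, \emph{Nonlinear problems having natural growth in the gradient: an existence result when the source terms are small}, Nonlinear Anal. 42 (2000), 1309--1326.

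\bibitem{FM2} V. Ferone and F. Murat, \emph{Nonlinear elliptic equations with natural growth in the gradient and source terms in Lorentz spaces}, J. Differential Equations 256 (2014), 577--608.

\bibitem{FV} M. W. Frazier and I. E. Verbitsky, \emph{Positive solutions to Schr\"odinger's equation and the exponential integrability of the balayage}, Ann. Inst. Fourier 67 (2017), 1393--1425.

\bibitem{GZ} R. Gariepy and W. P. Ziemer, \emph{A regularity condition at the boundary for solutions of quasilinear elliptic equations}, Arch. Rational Mech. Anal. 67 (1977), 25--39.

\bibitem{GR} N. Ghoussoub and F. Robert, \emph{On the Hardy--Schr\"odinger operator with a boundary singularity}, arXiv:1410.1913.

\bibitem{H1} T. Hara, \emph{Global H\"older solvability of linear and quasilinear Poisson equations}, arXiv:2311.09701.

\bibitem{H2} T. Hara, \emph{Global H\"older solvability for parabolic equations with interior Morrey data}, arXiv:2610.37528.

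\bibitem{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier 33 (1983), 161--187.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{JMV} B. J. Jaye, V. G. Maz'ya and I. E. Verbitsky, \emph{Quasilinear elliptic equations and weighted Sobolev--Poincar\'e inequalities with distributional weights}, Adv. Math. 232 (2013), 513--542.

\bibitem{MZ} J. Mal\'y and W. P. Ziemer, \emph{Fine Regularity of Solutions of Elliptic Partial Differential Equations}, Amer. Math. Soc., 1997.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. 33 (1995), 81--115.

\bibitem{MP} T. Mengesha and N. C. Phuc, \emph{Quasilinear Riccati type equations with distributional data in Morrey space framework}, J. Differential Equations 260 (2016), 5421--5449.

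\bibitem{Sa} E. T. Sawyer, \emph{A two weight weak type inequality for fractional integrals}, Trans. Amer. Math. Soc. 281 (1984), 339--345.

\end{thebibliography}

\end{document}
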